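# A short proof of the Kuijlaars–Román equilibrium theorem for non-intersecting squared Bessel paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars and Román showed that the limiting zero distribution of the polynomials attached to non-intersecting squared Bessel paths is the first component of the solution of a vector equilibrium problem with an external field and an upper constraint. We give a short proof for all parameter values. It uses no Toeplitz theory and never locates a branch point. A Möbius substitution makes the symbol linear in its parameter. The resulting conservation law gives the nesting of the supports, the constraint and the explicit minimizer in one step.

## 1. The theorem

The model of [KR] has parameters $a>0$, $0<t<1$ and $p\ge0$. Put $c=a(1-t)/t$, and measure the variables $x$ and $z$ in units of $t(1-t)$. This dilation changes the energy below only by an additive constant. For $s>0$, the symbol of [KR] becomes
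$$
A_s(z)=z+(c+2s+p)+\frac{s(2c+s+p)}{z}+\frac{cs^2}{z^2}
=\frac{(z+s)\bigl(z^2+(c+s+p)z+cs\bigr)}{z^2}. \tag{1}
$$
Order the roots $z_j=z_j(x,s)$ of $A_s(z)=x$ so that $|z_1|\ge|z_2|\ge|z_3|$. Their product is $-cs^2$. For $j=1,2$, the function
$$
\Lambda_j(x,s)=\log|z_j/z_{j+1}|
$$
is continuous and nonnegative on $\mathbb C\times(0,\infty)$. On the set $\Gamma_j(s)=\{x\in\mathbb C:\Lambda_j(x,s)=0\}$ define
$$
d\mu_j^s(x)=\frac1{2\pi i}\left(\frac{z_{j-}'}{z_{j-}}-\frac{z_{j+}'}{z_{j+}}\right)dx, \tag{2}
$$
where the prime is $\partial_x$ and $\pm$ denote boundary values from the left and right. For $\xi>0$ put
$$
\nu_j^\xi=\frac1\xi\int_0^\xi\mu_j^s\,ds,\qquad
V(x)=\int_0^\infty\Lambda_1(x,s)\,ds,\qquad
\sigma=\int_0^\infty\mu_2^s\,ds .
$$

Write $I(\rho,\rho')=-\iint\log|x-y|\,d\rho(x)\,d\rho'(y)$ and $I(\rho)=I(\rho,\rho)$. As in [DK], we work in the class $\mathcal M$ of finite positive measures with $\int\log(1+|y|)\,d\rho<\infty$ and $I(\rho)<\infty$. A pair $(\nu_1,\nu_2)\in\mathcal M^2$ is *admissible* if

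- $\nu_1$ is a measure of mass $1$ on $[0,\infty)$;
- $\nu_2$ is a measure of mass $1/2$ on $(-\infty,0]$ with $\nu_2\le\sigma/\xi$.

Its energy is
$$
E(\nu_1,\nu_2)=I(\nu_1)+I(\nu_2)-I(\nu_1,\nu_2)+\frac1\xi\int V\,d\nu_1 .
$$

Finally, for real $x\ne0$ and $s\ge0$, set
$$
Q(u)=(1-u)(xu^2-pu-c)-su,\qquad
g(x,s)=\frac1\pi\max\{\operatorname{Im}u:Q(u)=0\}.
$$

**Theorem.** *Let $c>0$, $p\ge0$ and $\xi>0$.*

**(i)** *The pair $(\nu_1^\xi,\nu_2^\xi)$ is the unique minimizer of $E$ among admissible pairs.*

**(ii)** *Let $L_j(x)=\int\log|x-y|\,d\nu_j^\xi(y)$ and $\ell=\log(\xi\sqrt c)-1$. Then*
$$
\begin{aligned}
2L_1-L_2-V/\xi&\le\ell \quad\text{on }[0,\infty), &&\text{with equality on }\operatorname{supp}\nu_1^\xi,\\
2L_2-L_1&\ge0 \quad\text{on }\mathbb C, &&\text{with equality exactly on }\operatorname{supp}(\sigma-\xi\nu_2^\xi).
\end{aligned}
$$
*These conditions characterize the pair among admissible pairs.*

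**(iii)** *For $x>0$, with $R=\sqrt{p^2+4cx}$,*
$$
V(x)=x+c-R+p\log\frac{2c}{R-p},
$$
*and $V(0)=V(0+)$. On $x<0$,*
$$
d\sigma(x)=\frac{\sqrt{(4c|x|-p^2)_+}}{2\pi|x|}\,dx .
$$

**(iv)** *The measure $\nu_1^\xi$ has density $g(x,\xi)/\xi$ on $x>0$. The measure $\nu_2^\xi$ has density $\bigl(g(x,0)-g(x,\xi)\bigr)/\xi$ on $x<0$.*

Parts (i) and (ii) are the main theorem of [KR], Theorem 1.7, together with its variational conditions. The sign of $V$ in (ii) is the one proved in [KR, §5]; the displayed statement there has a misprint. Part (iii) becomes [KR, Theorem 1.8] under the substitution $x\mapsto x/(t(1-t))$. For completeness, Section 7 also proves that $\nu_1^\xi$ is the limiting zero distribution.

## 2. Earlier work and what is new

For $p=0$ and $\xi=1$, the equilibrium problem is due to Kuijlaars, Martínez-Finkelshtein and Wielonsky [KMW]. In that case $Q=0$ is their spectral curve up to an affine substitution, and their Theorem 2.4 gives the first density in (iv). Hardy and Kuijlaars proved existence and uniqueness of minimizers for a general class of such problems [HK1]. They also obtained the functional with $p=0$ from a large deviation principle [HK2]. Recently Mañas [M, Proposition 4.39] showed that, for a fixed symbol with negative zeros, the sets $\Gamma_j$ lie on alternating half-lines. These results do not identify the minimizer with the averages $\nu_j^\xi$.

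The only proof of the full statement that I know is the one in [KR], whose method was carried over to other models in [ZR] and [DGK]. It has three substantial ingredients, and we replace each of them.

1. **Nesting of the sets $\Gamma_j(s)$.** In [KR] these sets are found by inspecting the graph of $A_s$ in four cases and invoking Ullman's connectedness theorem. Three critical values are then followed as $s$ varies. Here there are no cases, and we never need to know that the sets are intervals. Nesting follows from the sign in a conservation law (Lemma 3), which also gives $\sigma$ and part (iv).
2. **The Duits–Kuijlaars theorem** [DK] on banded Toeplitz matrices. We prove what is needed directly, by observing that the distribution functions of $\mu_1^s$ and $\mu_2^s$ are the boundary arguments of two self-maps of the upper half-plane (Lemma 2).
3. **The evaluation of $V$.** In [KR] one computes $V'$ from the asymptotics of the roots as $s\to0$, integrates, and determines the constant. Here $V$ comes from one exchange of integrals (Lemma 4).

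I keep three ideas from [KR]. The first is to integrate potential identities over $s$. The second is that $|A_s|$ is monotone on half-circles. The third is a chain-rule identity equivalent to (8) below, which is used there only after the geometry has been established. Lemma 2 is an instance of the classical exponential representation of Pick functions. All of these steps are proved below.

Beyond textbook analysis, the proof of the theorem uses one standard fact, which the earlier proof also needs ([S]; see [DK, §2.1]).

> **(P)** If $\rho,\rho'\in\mathcal M$, then $I(\rho,\rho')$ is finite. If they have equal mass, then $I(\rho-\rho')\ge0$, with equality only for $\rho=\rho'$.

## 3. Two observations

Let $\mathbb H$ be the open upper half-plane. The quadratic in (1) has positive coefficients and discriminant at least $(c-s)^2$. Hence $A_s(z)=z^{-2}\prod_{k=1}^3(z+r_k)$ with all $r_k>0$, and
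$$
\operatorname{Im}\frac{zA_s'(z)}{A_s(z)}=\sum_{k=1}^3\operatorname{Im}\frac{z}{z+r_k}>0\qquad(z\in\mathbb H). \tag{3}
$$

The Möbius map $u=z/(z+s)$, with inverse $z=su/(1-u)$, preserves $\mathbb H$ and makes the symbol linear in $s$:
$$
A_s(z)=\frac{z+c}{u^2}+\frac pu=\frac c{u^2}+\frac pu+\frac{s}{u(1-u)}. \tag{4}
$$
Thus $Q(u)=u^2(1-u)\bigl(x-A_s(z)\bigr)$. For $x\ne0$ and $s>0$, the zeros of $Q$ are therefore $u_j=z_j/(z_j+s)$. Put
$$
D_1(s)=\{x>0:g(x,s)>0\},\qquad D_2(s)=\{x<0:g(x,s)>0\}.
$$
At $x=0$ all roots are real. So $D_1(s)\cup D_2(s)$ is the set of real $x$ for which $A_s(z)=x$ has a root in $\mathbb H$. We call that root $\zeta=\zeta(x,s)$. It is simple, hence smooth in $(x,s)$.

## 4. Fixed $s$

In this section we fix $s>0$ and drop it from the notation where possible.

**Lemma 1.**

(a) *The sets $\Gamma_j$ are real. Each $z_j$ is analytic in $\mathbb H$ and extends continuously to $\overline{\mathbb H}$. On $\mathbb R$ we use these boundary values.*

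(b) *If $x>0$, then $-s<z_3<0$. If $x<0$, then $z_1<0$.*

(c) *The functions $f_1=z_1$ and $f_2=-s\sqrt c/z_3$ map $\mathbb H$ into $\mathbb H$, and $f_j(x)=x^{1/j}+O(1)$ as $x\to\infty$ in $\overline{\mathbb H}$.*

*Proof.* (a) We have $\partial_\theta\log|A(re^{i\theta})|=-\operatorname{Im}(zA'/A)$. By (3), the even function $\theta\mapsto|A(re^{i\theta})|$ is strictly decreasing on $[0,\pi]$. So two distinct roots of equal modulus are conjugate, and then $x$ is real. A multiple root is a zero of $A'$, hence real by (3), and again $x$ is real.

Thus the roots have distinct moduli in $\mathbb H$ and are analytic there. As $x\to x_0\in\mathbb R$, the value $z_j(x)$ approaches the finite set of roots at $x_0$. It converges because half-discs are connected.

(b) Let $x>0$. Since $A(-s)=0$ and $A(0-)=+\infty$, there is a root in $(-s,0)$, so $|z_3|<s$. If $z_3$ were not negative, then $|A(-|z_3|)|<|A(z_3)|=x$. This would give a root in $(-|z_3|,0)$, which is impossible.

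Likewise, if $x<0$ and $z_1$ were not negative, then $A(-|z_1|)>x$. Since $A(-\infty)=-\infty$, there would be a root below $-|z_1|$, which is impossible.

(c) As $x\to\infty$, the roots approach the poles of $A$. So $z_1=x+O(1)$, and the other two roots are $\pm s\sqrt c\,x^{-1/2}\bigl(1+O(|x|^{-1/2})\bigr)$. By (b) and continuity, $z_3$ has the minus sign. No root is real when $x\in\mathbb H$, so the connected set $f_j(\mathbb H)$ lies in one half-plane. The asymptotics show that it is the upper one. ∎

**Lemma 2.** *The measure $\mu_j$ has mass $1/j$. Its density $m_j$ vanishes off $D_j$, and*
$$
m_j=-\frac{\operatorname{sgn}x}{\pi}\,\partial_x\arg\zeta>0\qquad\text{on }D_j. \tag{5}
$$
*Moreover $\Gamma_j=\overline{D_j}$, and*
$$
\int\log|x-y|\,d\mu_j(y)=\log|f_j(x)|\qquad(x\in\mathbb C). \tag{6}
$$

*Proof.* Discard $0$ and the finitely many critical values of $A$. At the remaining points, $x\in\Gamma_j$ means that $z_j$ and $z_{j+1}$ are nonreal conjugates. By Lemma 1(b), this means $x\in D_j$. By Lemma 1(c), $\zeta=z_1$ on $D_1$ and $\zeta=z_3=\bar z_2$ on $D_2$.

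Since $z_{j-}=\overline{z_{j+}}$, definition (2) says that $\pi m_j=-\partial_x\arg z_j$ on $D_j$. This is the equality in (5). The inequality follows from (3), because
$$
\partial_x\arg\zeta=\operatorname{Im}\frac1{\zeta A'(\zeta)}=\frac1x\operatorname{Im}\frac{A(\zeta)}{\zeta A'(\zeta)} .
$$

Near each remaining real point outside $D_j$, the function $f_j$ is real on $\mathbb R$. So the continuous function $\arg f_j:\mathbb R\to[0,\pi]$ has derivative $-\pi m_j$ off a finite set. It tends to $0$ at $+\infty$, whence
$$
\arg f_j(x)=\pi\,\mu_j\bigl((x,\infty)\bigr)\qquad(x\in\mathbb R).
$$
Lemma 1(c) now shows that $\mu_j$ has mass $1/j$ and that $\mu_j(\{|y|>r\})=O(r^{-1/2})$. Therefore
$$
F(x)=\log f_j(x)-\int\log(x-y)\,d\mu_j(y)
$$
is well defined and analytic in $\mathbb H$. Its imaginary part is bounded and tends to $0$ at every real point. By reflection and Liouville's theorem, $F$ is a real constant. Letting $x\to i\infty$ shows that the constant is $0$.

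This proves (6) in $\mathbb H$. It extends to $\mathbb R$ by monotone convergence as $\operatorname{Im}x\downarrow0$, and to the lower half-plane by symmetry.

Finally, $|z_1z_2z_3|=cs^2$ gives
$$
\Lambda_1=2\log|f_1|-\log|f_2|-\log(s\sqrt c),\qquad
\Lambda_2=2\log|f_2|-\log|f_1|. \tag{7}
$$
By (6), $\Lambda_j$ is superharmonic on the connected open set $\mathbb C\setminus\overline{D_j}$. It is nonnegative and not identically zero, so it has no zero there. It vanishes on $\overline{D_j}$ by continuity. Hence $\Gamma_j=\overline{D_j}$. ∎

## 5. Varying $s$

**Lemma 3.** *The set $\Gamma_1(s)$ increases with $s$, and $\Gamma_2(s)$ decreases. For every $\xi\ge0$,*
$$
\int_0^\xi m_1(x,s)\,ds=g(x,\xi)\quad(x>0),\qquad
\int_\xi^\infty m_2(x,s)\,ds=g(x,\xi)\quad(x<0).
$$

*Proof.* The function $g(x,\cdot)$ is continuous and nonnegative on $[0,\infty)$. Suppose $s>0$ and $g(x,s)>0$, and let $u=\zeta/(\zeta+s)$, so that $\pi g=\operatorname{Im}u$. Write $X(u,s)$ for the right side of (4). Differentiating $X(u,s)=x$ gives
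$$
X_u\,\partial_xu=1,\qquad X_u\,\partial_su=-\frac1{u(1-u)}.
$$
We obtain the conservation law
$$
\partial_su=-\frac{\partial_xu}{u(1-u)}=-\partial_x\log\zeta. \tag{8}
$$
Take imaginary parts and use (5). Wherever $g>0$,
$$
\partial_sg=m_1>0\quad\text{if }x>0,\qquad\qquad
\partial_sg=-m_2<0\quad\text{if }x<0 .
$$

Let $x>0$. At $s=0$ the zeros of $Q$ are real, so $g(x,0)=0$. Since $g$ increases while it is positive, it cannot return to zero. Hence $\{s:g>0\}$ is empty or an interval $(s_0,\infty)$.

Let $x<0$. Since $g$ decreases while it is positive, it cannot leave zero. It is zero for large $s$, because $Q$ then has signs $-,+,-,+$ at $u=-\infty,-1,0,+\infty$. Hence $\{s:g>0\}$ is empty or a bounded interval $[0,s_0)$.

Thus $D_1(s)$ increases and $D_2(s)$ decreases, and so do their closures. Since $m_j=0$ where $g=0$, the two formulas follow by integrating $\partial_sg$. ∎

Lemma 3 proves part (iv). With $\xi=0$ it shows that $\sigma$ has density $g(x,0)$. At $s=0$ the zeros of $Q$ are $1$ and $\bigl(p\pm\sqrt{p^2+4cx}\bigr)/(2x)$, which gives the formula for $\sigma$ in (iii). It also follows that
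$$
\sigma-\xi\nu_2^\xi\ge0,\qquad
\operatorname{supp}\nu_1^\xi=\Gamma_1(\xi),\qquad
\operatorname{supp}(\sigma-\xi\nu_2^\xi)=\Gamma_2(\xi). \tag{9}
$$

**Lemma 4.** *For $x>0$ let $h(u)=xu+c/u-p\log u$. Then $V(x)=h(1)-\min_{u>0}h(u)$.*

*Proof.* By Lemma 1(b), $u_3<0$. The zeros of $Q$ have product $-c/x$ and sum $1+p/x$, so $u_1$ and $u_2$ are either nonreal conjugates or both positive.

In the first case $\{u>0:Q(u)>0\}$ is empty and $\Lambda_1=0$. In the second case this set is the open interval between $u_1$ and $u_2$, and it stays away from $1$ because $Q(1)=-s<0$. Since $d\log|z|=du/(u(1-u))$, in both cases
$$
\Lambda_1(x,s)=\int_{\{u>0\,:\,Q(u)>0\}}\frac{du}{|u(1-u)|}.
$$
For $u>0$, the condition $Q(u)>0$ reads $s<u(1-u)h'(u)$. Integrating first over $s$ therefore gives
$$
V(x)=\int_{\{u>0\,:\,(1-u)h'(u)>0\}}|h'(u)|\,du .
$$
As $h$ is strictly convex, the domain of integration is the interval between $1$ and the minimum point of $h$. ∎

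The minimum point is $u_*=(R+p)/(2x)=2c/(R-p)$, and $h(u_*)=R-p\log u_*$. This gives the formula for $V$ in (iii).

It remains to check $x=0$. If $p=0$, the roots are $-c,-s,-s$, so $V(0)=\int_0^c\log(c/s)\,ds=c$. If $p>0$, the quadratic in (1) is negative at $-s$ and at $-s-p$. Then $z_2=-s$ and $|z_1|>s+p$, so $V(0)=\infty$. Both values equal $V(0+)$, and (iii) is proved.

## 6. Proof of (i) and (ii)

**Admissibility.** The masses, the supports and the constraint are given by Lemma 2 and (9).

For fixed $x$, the numbers $z_k$ and the numbers $-s\sqrt c/z_k$ are the roots of two monic cubics. By (1), the coefficients of both stay bounded for $0<s\le\xi$. So $|f_1|$ and $|f_2|$ are bounded on that range. For every $x$ we also have $|f_1|\ge(cs^2)^{1/3}$ and $|f_2|\ge(cs^2)^{1/6}$.

Integrate (6) over $s$ at $x=i$, where the kernel is nonnegative. This shows that $\int\log(1+|y|)\,d\nu_j^\xi<\infty$. Tonelli's theorem then applies at every $x$ and gives
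$$
L_j(x)=\frac1\xi\int_0^\xi\log|f_j(x,s)|\,ds .
$$
In particular $L_j$ is finite and bounded below, so $\nu_j^\xi\in\mathcal M$.

**Variational conditions.** Average (7) over $0<s<\xi$. The average of $\log(s\sqrt c)$ is $\ell$, so
$$
W_1:=\frac V\xi-2L_1+L_2+\ell=\frac1\xi\int_\xi^\infty\Lambda_1\,ds,\qquad
W_2:=2L_2-L_1=\frac1\xi\int_0^\xi\Lambda_2\,ds .
$$
Both functions are nonnegative. By the nesting in Lemma 3, $W_j=0$ on $\Gamma_j(\xi)$. If $x\notin\Gamma_2(\xi)$, then $\Lambda_2(x,s)>0$ for $s$ near $\xi$, so $W_2(x)>0$. Together with (9), this gives the conditions in (ii).

**Minimality.** Since $W_1=0$ on $\operatorname{supp}\nu_1^\xi$, the energy $E(\nu_1^\xi,\nu_2^\xi)$ is finite. Let $(\nu_1,\nu_2)$ be admissible with finite energy, and put $\delta_j=\nu_j-\nu_j^\xi$. These signed measures have mass zero, so expanding $E$ gives
$$
E(\nu_1,\nu_2)-E(\nu_1^\xi,\nu_2^\xi)
=\tfrac12\bigl[I(\delta_1)+I(\delta_2)+I(\delta_1-\delta_2)\bigr]+\int W_1\,d\delta_1-\int W_2\,d\delta_2 .
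$$
By the variational conditions and the constraint $\nu_2\le\sigma/\xi$,
$$
\int W_1\,d\delta_1=\int W_1\,d\nu_1\ge0,\qquad
\int W_2\,d\delta_2\le\int W_2\,d\bigl(\sigma/\xi-\nu_2^\xi\bigr)=0 .
$$
By (P), the bracket is positive unless $\delta_1=\delta_2=0$. This proves (i).

The last argument used only the conditions in (ii), so any admissible pair satisfying them is the minimizer. The theorem is proved. ∎

**Remark.** In [HK1, Definition 2.5], $E$ is extended to measures without a logarithmic moment. One replaces $|x-y|$ by the chordal distance and $V/\xi$ by $V/\xi-\frac34\log(1+x^2)$. This changes $W_1$ and $W_2$ only by constants, and (P) holds for measures of finite chordal energy [HK1, Proposition 3.1]. The same expansion therefore proves (i) in that larger class.

## 7. The zeros

Let $\alpha=\alpha_n>-1$ with $\alpha_n/n\to p$. This covers both scalings in [KR]. In our units, the multiple orthogonal polynomials $B_{k,n}$ of the model are given by $B_{0,n}=1$ and the Coussement–Van Assche recurrence (see [KR, §1.2])
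$$
xB_{k,n}=B_{k+1,n}+\Bigl(c+\frac{2k+\alpha+1}n\Bigr)B_{k,n}
+\frac kn\Bigl(2c+\frac{k+\alpha}n\Bigr)B_{k-1,n}+c\,\frac{k(k-1)}{n^2}B_{k-2,n}.
$$

**Proposition.** *As $k,n\to\infty$ with $k/n\to\xi$, the normalized zero counting measures of $B_{k,n}$ converge weakly to $\nu_1^\xi$.*

The proof is the classical method of traces, combined with total positivity of the recurrence matrix (compare [DDPS, §5]). We use the theorem of Gantmacher and Krein [GK] that a square matrix whose minors are all nonnegative has only real, nonnegative eigenvalues.

*Proof.* The zeros are the eigenvalues of the matrix $M=(M_{il})_{0\le i,l<k}$ of the recurrence. Direct multiplication shows that $M=NJ$, where $N$ is unit lower bidiagonal, $J$ is tridiagonal, and
$$
N_{i,i-1}=\frac in,\qquad J_{i,i-1}=\frac{ci}n,\qquad J_{ii}=c+\frac{i+\alpha+1}n,\qquad J_{i,i+1}=1 .
$$
The pivots of $J$ are $q_0=J_{00}$ and $q_i=J_{ii}-ci/(nq_{i-1})$. By induction they all exceed $c$. So $M$ is a product of three nonnegative bidiagonal matrices. Its minors are nonnegative by the Cauchy–Binet formula, and the zeros are real.

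Fix $m\ge1$, and write $[z^0]$ for the constant term. The entries in row $i$ of $M$ differ from the coefficients of $A_{i/n}$ by $o(1)$, uniformly in $i$. Since $M$ is banded, $(M^m)_{ii}=[z^0]A_{i/n}^m+o(1)$ uniformly for $m\le i<k-m$. The remaining diagonal entries are bounded. Hence
$$
\frac1k\operatorname{tr}M^m\longrightarrow\frac1\xi\int_0^\xi[z^0]A_s^m\,ds .
$$

The set $\Gamma_1(s)$ is bounded, because $|z_1|>1>|z_2|$ for large $x$. For large positive $x$, Jensen's formula and (6) give
$$
\frac1{2\pi}\int_0^{2\pi}\log|x-A_s(e^{i\theta})|\,d\theta=\log|z_1|=\int\log(x-y)\,d\mu_1^s(y).
$$
Comparing coefficients of $x^{-m}$ yields $[z^0]A_s^m=\int y^m\,d\mu_1^s$. So all moments of the zero counting measures converge to those of the compactly supported measure $\nu_1^\xi$. Weak convergence follows. ∎
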